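# Sharp constants and symmetry breaking in the $L^p$ Hardy inequality for Dunkl operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D=N+2\gamma$ be the homogeneous dimension of a Dunkl system, and let $1<p<D$. We study the best constant $H_p$ in $\|\nabla_kf\|_p\ge H_p\|f/|x|\|_p$, with no invariance assumption on $f$. We prove that $H_p=(D-p)/p$ under a dimension-free condition on the multiplicities. We also show that this formula is false in general for every $p\neq2$, and that our condition has the optimal order for $p>2$ and as $p\to1$. For arbitrary multiplicities and $2\le p<D$, the inequality holds with the sharp constant $(D-p)/p$ after taking quadratic means over orbits of the reflection group.

## 1. Introduction

Let $R\subset\mathbb R^N$ be a root system with $|\alpha|^2=2$, reflection group $G$, and $G$-invariant multiplicities $k_\alpha\ge0$. Sums and products over roots run over a positive subsystem $R_+$. Put
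$$\gamma=\sum k_\alpha,\qquad D=N+2\gamma,\qquad r=|x|,\qquad d\mu=\prod|\langle\alpha,x\rangle|^{2k_\alpha}dx .$$
Functions are real-valued, and $\|\cdot\|_p$ is the norm of $L^p(\mu)$. The Dunkl gradient is
$$\nabla_kf=(T_1f,\dots,T_Nf)=\nabla f+\sum k_\alpha\,\alpha\,\delta_\alpha f,\qquad \delta_\alpha f=\frac{f-f\circ\sigma_\alpha}{\langle\alpha,x\rangle},$$
and $\Delta_k=\sum T_j^2$. Throughout, $1<p<D$, $p'=p/(p-1)$, and
$$a=\frac{D-p}{p},\qquad H_p=\inf_{0\ne f\in C_c^\infty(\mathbb R^N)}\frac{\|\nabla_kf\|_p}{\|f/r\|_p}.$$
Radial functions show that $H_p\le a$.

Let $\Lambda$ be the largest eigenvalue of $\sum k_\alpha\,\alpha\otimes\alpha$. Then $2\gamma/N\le\Lambda\le2\gamma$. We call the system *isotropic* if $\Lambda=2\gamma/N$. Irreducible root systems spanning $\mathbb R^N$ are isotropic, as is $G=\mathbb Z_2^N$ with equal multiplicities.

### Previous results

* Velicu [V, Theorems 3.2 and 3.3] proved that $H_2=a$, and that $H_p\ge a-2\gamma$ when $p<D/(1+2\gamma)$. He remarked that the inequality $\|\nabla f\|_p\le\|\nabla_kf\|_p$, if true, would extend his $L^2$ argument to all $1<p<D$.
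* Tang, Chen, Shen and Jin [TCSJ] found the sharp constant $(p-D)/p$ in the complementary range $p>D$. They noted that the best constant in Velicu's inequality is unknown for $p\ne2$.
* For $G$-invariant $f$ one has $\nabla_kf=\nabla f$, and the inequality holds with constant $a$. See [AP, W] for related $L^p$ inequalities and identities.
* Positivity of $H_p$ for all $1<p<D$ follows from the sharp Stein–Weiss inequality of Gorbachev, Ivanov and Tikhonov [GIT] together with boundedness of the Dunkl–Riesz transforms [AS]. The quantitative Riesz bounds of Hejna [H] and D'Emilio and Wick [DW] grow with the multiplicities when $N\ge2$ and $p\ne2$. The resulting lower bounds for $H_p$ are therefore $o(\gamma)$ as $\gamma\to\infty$.

To my knowledge, $H_p$ had not been determined for any $k\not\equiv0$ when $1<p<D$ and $p\neq2$.

### New results

For a scalar or vector function $V$, define the orbit mean
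$$[V](x)=\Big(\frac1{|G|}\sum_{\sigma\in G}|V(\sigma x)|^2\Big)^{1/2}.$$

**Theorem 1 (arbitrary multiplicities).**

(a) If $2\le p<D$, then
$$\|[\nabla_kf]\|_p\ge a\,\|[f]/r\|_p\qquad\text{for all }f\in C_c^\infty(\mathbb R^N),$$
and $a$ is sharp. In particular, $|G|^{1/p-1/2}a\le H_p\le a$.

(b) If $1<p<2$ and $D>4$, the displayed inequality holds with $(D-4)/p'$ in place of $a$. In particular, $H_p\ge|G|^{1/2-1/p}(D-4)/p'$.

The case $p=2$ is Velicu's sharp inequality. For fixed $R$ and $p$, Theorem 1 shows that $H_p$ grows linearly in $\gamma$.

**Theorem 2 (the sharp constant).** Let $1<p<D$ and $c_p=p-2+2/p$. In each of the cases below, $H_p=a$. That is,
$$\int|\nabla_kf|^p\,d\mu\ge\Big(\frac{N+2\gamma-p}{p}\Big)^p\int\frac{|f|^p}{|x|^p}\,d\mu\qquad\text{for all }f\in C_c^\infty(\mathbb R^N),$$
with the best possible constant.

(a) $p\ge2$ and $(c_p+\frac14)\Lambda\le1$. If distinct positive roots are orthogonal, $c_p\Lambda\le1$ suffices.

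(b) $1<p<2$ and $\Lambda\le c_0(p-1)$, where $c_0>0$ is an absolute constant.

(c) $p\ge2$ and $(D-p)\big((p-1)|G|^{p/2-1}-1\big)\le2$.

(d) $N=1$ and $p\ge2-1/D$.

Conditions (a) and (b) allow $\gamma$ to grow proportionally to $N$. For every system with $D>2$, condition (c) covers an interval of exponents at each end of $[2,D)$.

For isotropic systems, Velicu's hypothesis $p<D/(1+2\gamma)$ implies $(p-1)\Lambda<1$. For these systems, (a) therefore replaces his constant $a-2\gamma$ by the sharp one throughout his range when $p\ge8/3$. For $\mathbb Z_2^N$ it does so for all $p\ge2$.

**Theorem 3 (symmetry breaking).** Let $Y\neq0$ be a homogeneous polynomial of degree $n\ge1$ such that $\Delta_kY=0$ and $\sum k_\alpha(Y-Y\circ\sigma_\alpha)=\lambda Y$. Then $H_p<a$ whenever
$$Q:=n(n+D-2)+(p-2)\lambda\Big(\lambda+2-\frac Dp\Big)<0.$$
Moreover:

(a) For every $R$ and every $1<p<2$, we have $H_p<a$ for all sufficiently large $\gamma$. The same holds for isotropic systems when $2<p<N$.

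(b) If $N=1$, $1<p<2$ and $\Lambda>2(p-1)/(2-p)$, then $H_p<a$.

(c) There is an absolute constant $C$ such that, for every $p>2$, some system with $D>p$ and $\Lambda\le C/p$ has $H_p<a$.

Parts (b) and (c) show that the thresholds in Theorem 2(a),(b) are optimal up to absolute factors, for all $p>2$ and as $p\to1$.

The one-dimensional Hardy inequality along rays always gives $\|\nabla f\|_p\ge a\|f/r\|_p$. Hence the comparison $\|\nabla f\|_p\le\|\nabla_kf\|_p$ considered in [V] is false in general for every $p\ne2$.

We do not determine $H_p$ when it is smaller than $a$, nor the exact boundary between the two regimes.

## 2. Preliminaries

We use the standard facts of Dunkl theory recalled in [V, §2]. The $T_j$ commute, are skew-symmetric in $L^2(\mu)$, and satisfy the Leibniz rule when one factor is $G$-invariant.

Write $u^{\langle s\rangle}=|u|^s\operatorname{sgn}u$, $\xi=x/r$, and
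$$Bf=\sum k_\alpha\,\alpha\,\delta_\alpha f,\qquad Lf=x\cdot Bf=\sum k_\alpha(f-f\circ\sigma_\alpha).$$
The definition of $\Lambda$ gives, for $V\in\mathbb R^N$ and real $y_\alpha$,
$$\sum k_\alpha\langle\alpha,V\rangle^2\le\Lambda|V|^2,\qquad\Big|\sum k_\alpha y_\alpha\alpha\Big|^2\le\Lambda\sum k_\alpha y_\alpha^2.\tag{1}$$

If $w$ is the density of $\mu$, then
$$\Delta_kg=w^{-1}\operatorname{div}(w\nabla g)-2\sum k_\alpha\frac{g-g\circ\sigma_\alpha}{\langle\alpha,x\rangle^2}.$$
Integrating against $-g$ and symmetrising gives the known energy identity
$$\|\nabla_kg\|_2^2=\|\nabla g\|_2^2+J(g),\qquad J(g)=\sum k_\alpha\|\delta_\alpha g\|_2^2.\tag{2}$$
In particular, $\|\nabla[g]\|_2\le\|\nabla g\|_2\le\|\nabla_kg\|_2$.

For $D>2$, put $h=(D-2)/2$. Integration along rays gives
$$\int \frac{g\,x\cdot\nabla g}{r^2}\,d\mu=-h\|g/r\|_2^2,\qquad\text{hence}\qquad\|\nabla g\|_2\ge h\|g/r\|_2.\tag{3}$$
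Expanding $g$ in spherical Dunkl harmonics, as in [V, §5], gives
$$\|\nabla_kg\|_2^2=\sum_{n,i}\int_0^\infty\big(|g_{n,i}'|^2+n(n+D-2)r^{-2}g_{n,i}^2\big)r^{D-1}dr.$$
Let $\Pi$ denote averaging over $G$. Radial functions are $G$-invariant, and $n(n+D-2)\ge D-1$ for $n\ge1$. Therefore
$$\|\nabla_kg\|_2^2\ge h^2\|g/r\|_2^2+(D-1)\|(g-\Pi g)/r\|_2^2.\tag{4}$$

By mollification and radial cut-offs, these formulas extend to locally Lipschitz functions that decay rapidly together with their gradients. Likewise, compactly supported Lipschitz functions are admissible in the definition of $H_p$. Since $p<D$, it suffices to prove Hardy inequalities for $f\in C_c^\infty(\mathbb R^N\setminus\{0\})$.

Finally, let $u$ be Lipschitz on the unit sphere, and extend it homogeneously with degree $0$. Test with $r^{-a}u\,\chi(\varepsilon\log r)$, where $0\ne\chi\in C_c^\infty(\mathbb R)$, and let $\varepsilon\to0$. This gives
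$$H_p^p\int_{S^{N-1}}|u|^pw\,d\xi\le\int_{S^{N-1}}|\nabla_ku-au\xi|^pw\,d\xi.\tag{5}$$
The choice $u=1$ gives $H_p\le a$. These test functions are radial, so they also prove the sharpness in Theorem 1(a).

## 3. Orbit means: Theorems 1 and 2(c)

The bounds for $H_p$ in Theorem 1 follow from the orbit-mean inequalities by comparing the normalised $\ell^2$ and $\ell^p$ norms on $G$.

**Proof of Theorem 1(a).** Put $F=[f]$ and normalise $\|F/r\|_p=1$. Define
$$t=1-\frac2p,\qquad \rho=(F/r)^{p/2-1},\qquad g=\rho f.$$
Then $g\in C_c^1$, $\|g/r\|_2=1$ and $\rho=([g]/r)^t$. Since $\rho$ is invariant, on $\{F>0\}$ we have
$$\rho\nabla_kf=\nabla_kg-t\,\frac g{[g]}\Big(\nabla[g]-[g]\frac x{r^2}\Big).$$
On $\{F=0\}$, both $\rho\nabla_kf$ and $\nabla_kg$ vanish almost everywhere. The length of the vector in parentheses is invariant, and $g^2/[g]^2$ has orbit average $1$. Hence
$$\|\rho\nabla_kf\|_2\ge\|\nabla_kg\|_2-t\big(\|\nabla[g]\|_2+1\big)\ge(1-t)\|\nabla_kg\|_2-t.$$

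Let $v=\|(g-\Pi g)/r\|_2^2\in[0,1]$. By (4),
$$\|\nabla_kg\|_2^2\ge h^2+(2h+1)v\ge(h+v)^2.$$
Hölder's inequality gives $\|\rho\nabla_kf\|_2=\|\rho[\nabla_kf]\|_2\le\|[\nabla_kf]\|_p$. Since $(1-t)h-t=a$, we obtain
$$\|[\nabla_kf]\|_p\ge a+\frac{2v}p.\tag{6}$$
This proves the assertion. ∎

**Proof of Theorem 2(c).** Keep the same notation, and put $K=p\big((p-1)|G|^{p/2-1}-1\big)$. Taylor's formula gives
$$s^p\le1+\frac p2(s^2-1)+\frac K2(s-1)^2\qquad(0\le s\le|G|^{1/2}).$$
Take $s=|f|/F$ on $\{F>0\}$. Then $\Pi(s^2)=1$, and
$$\Pi\big((s-1)^2\big)=2(1-\Pi s)\le2\Big(1-\frac{(\Pi f)^2}{F^2}\Big)=\frac{2[f-\Pi f]^2}{F^2}.$$
Multiplying by $(F/r)^p$ and integrating yields $\|f/r\|_p^p\le1+Kv$. The hypothesis says that $aK\le2$. By (6),
$$\|\nabla_kf\|_p^p\ge\|[\nabla_kf]\|_p^p\ge a^p(1+2v/a)\ge a^p\|f/r\|_p^p.\qquad∎$$

**Proof of Theorem 1(b).** Let $s=p'>2$ and $t=1-2/s$. For a Schwartz function $\psi$, put
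$$Z=\nabla_k\psi,\qquad S=[Z],\qquad\rho=rS^{s/2-1},\qquad g=\rho Z.$$
Commutativity and skew-symmetry of the $T_j$ give
$$\sum_j\|\nabla_kg_j\|_2^2=\Big\|\sum_jT_jg_j\Big\|_2^2+\sum_{i<j}\|T_ig_j-T_jg_i\|_2^2.$$
All $T_ig_j$ vanish on $\{S=0\}$. Elsewhere,
$$\sum_jT_jg_j=\rho\Delta_k\psi+\nabla\rho\cdot Z,\qquad T_ig_j-T_jg_i=Z_j\partial_i\rho-Z_i\partial_j\rho.$$
By (2), Lagrange's identity and the triangle inequality,
$$\|\nabla[g]\|_2\le\|\rho\Delta_k\psi\|_2+\|S\nabla\rho\|_2.$$
Now $[g]=rS^{s/2}$ and $S\nabla\rho=t\nabla[g]+(1-t)[g]x/r^2$. Thus (3) gives
$$\|\rho\Delta_k\psi\|_2\ge(1-t)(h-1)\|[g]/r\|_2=\frac{D-4}s\|S\|_s^{s/2}.$$
By Hölder's inequality, $\|S\|_s\le\frac s{D-4}\|r[\Delta_k\psi]\|_s$. Consequently,
$$\Big|\int f\Delta_k\psi\,d\mu\Big|=\Big|\int\nabla_kf\cdot Z\,d\mu\Big|\le\frac s{D-4}\|[\nabla_kf]\|_p\,\|r[\Delta_k\psi]\|_s.$$
The norms $\|[\cdot]\|_p$ and $\|[\cdot]\|_s$ are dual. It remains to show that the functions $\Delta_k\psi$ are dense in $L^s(r^sd\mu)$.

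Given $\varphi\in C_c^\infty$, take the Schwartz function $\psi_\varepsilon=(\Delta_k-\varepsilon)^{-1}\varphi$. The Dunkl transform of $\varphi-\Delta_k\psi_\varepsilon$ is $m_\varepsilon\widehat\varphi$, where $m_\varepsilon(y)=\varepsilon/(\varepsilon+|y|^2)$. The Hausdorff–Young inequality gives
$$\|x_j(\varphi-\Delta_k\psi_\varepsilon)\|_s\le C_k\|m_\varepsilon T_j\widehat\varphi+\widehat\varphi\,\partial_jm_\varepsilon\|_p.$$
This tends to $0$ by dominated convergence, because $|\nabla m_\varepsilon|\le2m_\varepsilon/|y|$ and $p<D$. ∎

## 4. Proof of Theorem 2(a)

We use the classical method of completing a square, with a reflection term added to the usual radial field. By Theorem 1 we may assume $p>2$. Put $q=p/2$ and $c=c_p$, so that
$$c=q\big(1+(1-2/p)^2\big)\ge q.$$

We need the following inequality of Stroock–Varopoulos type, for real $u,v$:
$$q\,(u^{\langle p-1\rangle}-v^{\langle p-1\rangle})(u-v)\le c\,(u^{\langle q\rangle}-v^{\langle q\rangle})^2.\tag{7}$$
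It suffices to take $u=1$ and $v=\mp\theta$ with $0\le\theta\le1$. Then
$$(1\pm\theta^{p-1})(1\pm\theta)=(1\pm\theta^q)^2\pm\theta(1-\theta^{q-1})^2.$$
The lower sign is immediate. For the upper sign, use
$$\max_{0\le\theta\le1}\sqrt\theta\,(1-\theta^{q-1})=\frac{p-2}{p-1}(p-1)^{-1/(p-2)}\le\frac{p-2}p,$$
which holds because $(p-1)^{1/(p-2)}\ge e^{1/(p-1)}\ge p/(p-1)$. This proves (7).

For $u=f(x)$ and $v=f(\sigma_\alpha x)$, define $M_\alpha(x)$ by
$$q|u|^{q-1}(u-v)=M_\alpha(x)\,(u^{\langle q\rangle}-v^{\langle q\rangle}),$$
with $M_\alpha=1$ when $u=v$. If $\theta=v/u\in[-1,1)$, then
$$M_\alpha(x)=q\frac{1-\theta}{1-\theta^{\langle q\rangle}}\in[1,2q],\qquad M_\alpha(\sigma_\alpha x)=|\theta|^{q-1}M_\alpha(x).$$
Thus, everywhere,
$$0\le M_\alpha\le2q,\qquad\max\{M_\alpha,M_\alpha\circ\sigma_\alpha\}\ge1.\tag{8}$$

Set
$$g=r^{1-q}f^{\langle q\rangle},\qquad X=gx/r^2,\qquad V=\sum k_\alpha\,\alpha\,M_\alpha\delta_\alpha g.$$
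Then $\|X\|_2^2=\|f/r\|_p^p$, and
$$W:=q(|f|/r)^{q-1}\nabla_kf=\nabla g+(q-1)X+V.$$
Write $\ell=\int X\cdot Bg\,d\mu$ and $\ell_1=\int X\cdot V\,d\mu$. Symmetrising under each reflection gives
$$\ell=\frac12\sum k_\alpha\int\frac{(u^{\langle q\rangle}-v^{\langle q\rangle})^2}{r^p}\,d\mu,\qquad
\ell_1=\frac q2\sum k_\alpha\int\frac{(u^{\langle p-1\rangle}-v^{\langle p-1\rangle})(u-v)}{r^p}\,d\mu.$$
Hence $0\le\ell_1\le c\ell$ by (7).

By (2) and (3),
$$2\int\nabla g\cdot Bg\,d\mu=J(g)-\|Bg\|_2^2,\qquad\int\nabla g\cdot X\,d\mu=-h\|X\|_2^2.$$
Also $h-(q-1)=qa$. Expanding $\|W+qaX-cBg\|_2^2\ge0$ now gives
$$\|W\|_2^2\ge q^2a^2\|X\|_2^2+\big(c(D-2)\ell-(D-p)\ell_1\big)+c\big(J(g)-I\big),\tag{9}$$
where
$$I=\int\big((1+c)|Bg|^2-2Bg\cdot V\big)\,d\mu.$$
The middle term of (9) is nonnegative. We claim that $I\le J(g)$.

By (1),
$$I\le\frac{\|(1+c)Bg-V\|_2^2}{1+c}\le\frac\Lambda{1+c}\sum k_\alpha\int(1+c-M_\alpha)^2(\delta_\alpha g)^2\,d\mu.$$
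The function $\delta_\alpha g$ is invariant under $\sigma_\alpha$. By (8) and $c\ge q$, the quantity $|1+c-M_\alpha|$ is at most $1+c$ at both $x$ and $\sigma_\alpha x$, and at most $c$ at one of them. Therefore
$$I\le\Lambda\,\frac{c^2+(1+c)^2}{2(1+c)}\,J(g)\le\Big(c+\frac14\Big)\Lambda J(g).$$
If distinct positive roots are orthogonal, then $2k_\alpha\le\Lambda$ and (8) give the better bound
$$I=\sum2k_\alpha^2\int(1+c-M_\alpha-M_\alpha\circ\sigma_\alpha)(\delta_\alpha g)^2\,d\mu\le c\Lambda J(g).$$
The claim follows under either hypothesis.

Finally, (9) and Hölder's inequality yield
$$a^2\|f/r\|_p^p\le q^{-2}\|W\|_2^2\le\|f/r\|_p^{p-2}\|\nabla_kf\|_p^2.\qquad∎$$

## 5. Proof of Theorem 2(b)

In this section $1<p<2$, and $C$ denotes absolute constants. The case $k\equiv0$ is classical, so assume $0<\Lambda\le c_0(p-1)$ with $c_0\le1/96$. If $N=1$, then $D=1+\Lambda<p$, which is excluded. Thus $D\ge N\ge2$.

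We first note that
$$\kappa_\alpha:=\sum_{\beta:\langle\alpha,\beta\rangle\ne0}2k_\beta\le4\Lambda\le\frac{p-1}{24}.\tag{10}$$
If the irreducible component containing $\alpha$ has rank at most $4$, this follows by taking the trace of $\sum k_\beta\,\beta\otimes\beta$ on its span. Otherwise the component has type $A$, $B$, $D$ or $E$. Its nonzero inner products then have modulus at least $1$, and (1) applies with $V=\alpha$.

Define
$$\phi(s,y)=y^2(|s|+|y|)^{p-2},\qquad\phi(0,0)=0.$$
This function is homogeneous of degree $p$ and nonincreasing in $|s|$. Differentiation shows that it is convex in $y$, and increasing and concave in $y^2$. For $\lambda\ge1$,
$$\lambda^p\phi(s,y)\le\phi(s,\lambda y)\le\lambda^2\phi(s,y).$$
In particular, $\phi(s,y+z)\le2\phi(s,y)+2\phi(s,z)$.

Put $d\nu=r^{-D}d\mu$. For $u\in C_c^\infty(\mathbb R^N\setminus\{0\})$, put
$$P_\alpha=\frac{r\langle\alpha,\nabla u\rangle}{\sqrt{2D}},\qquad Q_\alpha=\frac{r\,\delta_\alpha u}{\sqrt{2D}}.$$

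**Lemma 4.** For each root $\alpha$,
$$\int\phi(u,u-u\circ\sigma_\alpha)\,d\nu\le C\int\phi(u,P_\alpha)\,d\nu,\qquad
\int\phi(u,Q_\alpha)\,d\nu\le\frac C{p-1}\int\phi(u,P_\alpha)\,d\nu.$$

*Proof.* We prove both inequalities on each line
$$x(\tau)=y+|y|\sinh(\tau/\sqrt D)\,\alpha/\sqrt2,\qquad 0\ne y\perp\alpha.$$
Let $v(\tau)=u(x(\tau))$. Then
$$P_\alpha=v',\qquad Q_\alpha=\frac{\coth(\tau/\sqrt D)}{2\sqrt D}\big(v(\tau)-v(-\tau)\big).$$
Hence $|Q_\alpha|\le\lambda(\tau)|v(\tau)-v(-\tau)|$, where $\lambda(\tau)=\max(1,1/|\tau|)$. Up to a factor depending only on $y$, the measure induced by $\nu$ on the line has the even density
$$m(\tau)=\cosh^{1-D}(\tau/\sqrt D)\prod_{\langle\alpha,\beta\rangle\neq0}\big|\sinh(\tau/\sqrt D)-\sinh(\tau_\beta/\sqrt D)\big|^{2k_\beta}$$
for certain real numbers $\tau_\beta$.

*Step 1: a pointwise estimate.* Put $b=\phi(v,v')^{1/p}$. Fix $\tau>0$ and write $\lambda=\lambda(\tau)$. We claim that
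$$\phi\big(v(\pm\tau),\lambda(v(\tau)-v(-\tau))\big)^{1/p}\le C\lambda\int_0^\tau e^{(\tau-t)/16}\big(b(t)+b(-t)\big)\,dt.\tag{11}$$
Let $d(t)=\lambda|v(t)-v(0)|$, $\theta=d/(|v(0)|+d)$ and $\eta=2/p-1\in(0,1)$. The locally Lipschitz function
$$\Psi=\phi(v(0),d)^{1/p}=d\,\theta^\eta$$
satisfies $\Psi(0)=0$ and $|\Psi'|\le2\lambda\theta^\eta|v'|$ almost everywhere.

Where $|v'|\le d/32$, this is at most $\lambda\Psi/16$. Elsewhere, $|v|\le|v(0)|+d$ implies $|v'|/(|v|+|v'|)\ge\theta/64$, so $|\Psi'|\le128\lambda b$. Thus
$$|\Psi'|\le\lambda\Psi/16+128\lambda b.$$
Since $\lambda(\tau-t)\le1+\tau-t$, Gronwall's inequality bounds $\Psi(\pm\tau)$ by the right side of (11).

Let $d_*=\max\{d(\tau),d(-\tau)\}$. Then $\lambda|v(\tau)-v(-\tau)|\le2d_*$ and $|v(\pm\tau)|+2d_*\ge|v(0)|+d_*$. It follows that $\phi(v(\pm\tau),2d_*)\le4\phi(v(0),d_*)$, which proves (11).

*Step 2: the weight.* Write $m=m_0\omega$, where
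$$\omega(\tau)=\prod_{\langle\alpha,\beta\rangle\ne0}\min(1,|\tau-\tau_\beta|)^{2k_\beta}.$$
The function $m_0$ is positive and locally Lipschitz. Using $\sinh A-\sinh A'=2\cosh\frac{A+A'}2\sinh\frac{A-A'}2$ and $|\coth z-1/z|\le1$, we find
$$(\log m_0)'\le-\frac{D-1}{\sqrt D}\tanh(\tau/\sqrt D)+2\kappa_\alpha.$$
By (10), this is at most $1/12$ for $\tau\ge0$. For $\tau\ge1$ it is at most $-\frac12\tanh1+\frac1{12}<-\frac14$. Hence
$$m_0(\tau)\le Ce^{-(\tau-t)/4}m_0(t)\qquad(0\le t\le\tau).$$
The right side of (11), multiplied by $m_0(\tau)^{1/p}$, is therefore at most $C\lambda(\tau)K(\tau)$, where
$$K(\tau)=\int_0^\tau e^{-(\tau-t)/16}U(t)\,dt,\qquad U(t)=m_0(t)^{1/p}\big(b(t)+b(-t)\big).$$
We have $\int_0^\infty U^p\omega\le2\int_{\mathbb R}b^pm$ and $\phi(s,y)\le\lambda^{-p}\phi(s,\lambda y)$. The lemma will thus follow from
$$\int_0^\infty K^p\omega\le C\int_0^\infty U^p\omega,\qquad\int_0^1\tau^{-p}K^p\omega\le\frac C{p-1}\int_0^\infty U^p\omega.\tag{12}$$

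*Step 3: proof of (12).* For $0<t<\tau$, put $\Omega(\tau,t)=(\omega(\tau)/\omega(t))^{1/(p-1)}$. If $\kappa_\alpha=0$, then $\Omega=1$. Otherwise we use
$$\frac{\min(1,|\tau-\tau_\beta|)}{\min(1,|t-\tau_\beta|)}\le1+\frac{\min(1,\tau)}{|t-\tau_\beta|}.$$
Together with (10) and the weighted arithmetic–geometric mean inequality, this gives
$$\Omega(\tau,t)\le\sum_{\langle\alpha,\beta\rangle\ne0}\frac{2k_\beta}{\kappa_\alpha}\Big(1+\frac{\min(1,\tau)}{|t-\tau_\beta|}\Big)^{1/2}.$$
In both cases, uniformly in the $\tau_\beta$,
$$\int_0^\tau e^{-(\tau-t)/16}\Omega\,dt\le C,\qquad\int_0^\tau t^{-1/4}\Omega\,dt\le C\tau^{3/4}.$$
Hölder's inequality now gives the two estimates
$$\omega(\tau)K(\tau)^p\le C\int_0^\tau e^{-(\tau-t)/16}U^p\omega\,dt,$$
$$\omega(\tau)K(\tau)^p\le C\tau^{3(p-1)/4}\int_0^\tau t^{(p-1)/4}U^p\omega\,dt.$$
Integrate the first against $d\tau$ and the second against $\tau^{-p}d\tau$. Since $\int_t^\infty\tau^{-1-(p-1)/4}d\tau=\frac4{p-1}t^{-(p-1)/4}$, we obtain (12). ∎

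**Completion of the proof.** Put $u=r^af$ and $Y=r\nabla_ku$. The deficit in the Hardy inequality is
$$\mathcal D:=\|\nabla_kf\|_p^p-a^p\|f/r\|_p^p=\int\big(|Y-au\xi|^p-|au|^p\big)\,d\nu.$$
Taylor's formula gives, for vectors $A$ and $Y$,
$$|A+Y|^p\ge|A|^p+p|A|^{p-2}A\cdot Y+\tfrac{p(p-1)}2\phi(|A|,|Y|).$$
We have $\xi\cdot Y=r\partial_ru+Lu$ and $\int r\partial_r|u|^p\,d\nu=0$. Since $a\le D$, it follows that
$$\mathcal D\ge\frac{p-1}2\int\phi(Du,|Y|)\,d\nu-2D^{p-1}E,\qquad E=\int u^{\langle p-1\rangle}Lu\,d\nu\ge0.\tag{13}$$

Define
$$Y_\alpha=\frac{\langle\alpha,Y\rangle}{\sqrt{2D}}=P_\alpha+\sum_\beta k_\beta\langle\alpha,\beta\rangle Q_\beta,$$
$$\mathcal Y=\sum k_\alpha\int\phi(u,Y_\alpha)\,d\nu,\qquad\mathcal P=\sum k_\alpha\int\phi(u,P_\alpha)\,d\nu<\infty.$$
By (1), $|Y|^2\ge\sum\frac{2k_\alpha}{\Lambda D}(DY_\alpha)^2$, and these weights sum to at most $1$. Concavity in the square of the second variable gives
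$$\int\phi(Du,|Y|)\,d\nu\ge\frac{2D^{p-1}}\Lambda\,\mathcal Y.\tag{14}$$

By (10), $\sum_\beta k_\beta|\langle\alpha,\beta\rangle|\le4\Lambda\le1$. Convexity and Lemma 4 yield
$$\mathcal P\le2\mathcal Y+2\sum_{\alpha,\beta}k_\alpha k_\beta|\langle\alpha,\beta\rangle|\int\phi(u,Q_\beta)\,d\nu\le2\mathcal Y+\frac{C\Lambda}{p-1}\mathcal P.$$
Thus $\mathcal P\le4\mathcal Y$ if $c_0$ is small enough.

Finally, for real $s,z$,
$$(s^{\langle p-1\rangle}-z^{\langle p-1\rangle})(s-z)\le2(s-z)^2\max(|s|,|z|)^{p-2}\le6\phi(s,s-z).$$
Symmetrising $E$ and applying Lemma 4 gives $E\le C\mathcal P$. By (13) and (14),
$$\mathcal D\ge D^{p-1}\Big(\frac{p-1}\Lambda-C\Big)\mathcal Y.$$
This is nonnegative for a sufficiently small absolute constant $c_0$. ∎

## 6. Proof of Theorem 2(d)

For pairs of functions on $\mathbb R$, put
$$\|(v,z)\|_{(s)}^s=\int_{\mathbb R}\big(|v+z|^s+|v-z|^s\big)\,d\tau,\qquad\mathcal A(v,z)=(v'-av,\ z'+bz).$$

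**Lemma 5.** Let $s\ge2$ and $b\ge(s-1)a>0$. Then
$$\|\mathcal A(v,z)\|_{(s)}\ge a\|(v,z)\|_{(s)}$$
for all Schwartz functions $v,z$. The same inequality holds in the norm $\|\cdot\|_{(s')}$.

*Proof.* Put
$$n=s-1,\quad(X,Y)=\mathcal A(v,z),\quad S=(v^2+nz^2)^{1/2},\quad\theta=(|v|/S)^{s-2}.$$
Integrating the derivatives of $S^s$ and $|v|^s$ gives
$$\int S^{s-2}(vX+nzY)=\int S^{s-2}(-av^2+nbz^2),\qquad\int S^{s-2}\theta vX=-a\int S^{s-2}\theta v^2.$$
Expand the inequality
$$\int S^{s-2}\big((X-a(1-2\theta)v)^2+(Y-anz)^2\big)\ge0$$
using these identities and $b\ge na$. The result is
$$\int S^{s-2}(X^2+Y^2)\ge a^2\int S^{s-2}\big(S^2+(s-2)nz^2-4(1-\theta)^2v^2\big).$$

By Cauchy–Schwarz, $(1-e^{-y})^2\le y\int_0^ye^{-2t}dt\le y/2$ for $y\ge0$. Hence, where $v\ne0$,
$$4(1-\theta)^2\le(s-2)\log(S^2/v^2)\le(s-2)nz^2/v^2.$$
Therefore $\int S^{s-2}(X^2+Y^2)\ge a^2\int S^s$. By Hölder's inequality and convexity,
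$$a^s\int S^s\le\int(X^2+Y^2)^{s/2}\le\tfrac12\|(X,Y)\|_{(s)}^s.$$
Bonami's two-point inequality [B] states that, for $s\ge2$,
$$\tfrac12\big(|v+z|^s+|v-z|^s\big)\le\big(v^2+(s-1)z^2\big)^{s/2}.$$
This proves the first assertion.

The operator $\mathcal A$ is a bijection on Schwartz pairs, and its transpose is its conjugate by $\tau\mapsto-\tau$. Applying duality to $\mathcal A^{-1}$ gives the second assertion. ∎

Now let $N=1$ and write $f(\pm e^\tau)=e^{-a\tau}(v(\tau)\pm z(\tau))$. Direct calculation gives
$$\frac{\|\nabla_kf\|_p}{\|f/r\|_p}=\frac{\|\mathcal A(v,z)\|_{(p)}}{\|(v,z)\|_{(p)}},\qquad b=2\gamma-a=\frac D{p'}.$$
If $p\ge2$, then $b=(p-1)(a+1)$, and Lemma 5 applies with $s=p$. If $p<2$, take $s=p'$. The condition $b\ge(p'-1)a$ is then equivalent to $p\ge2-1/D$. ∎

## 7. Proof of Theorem 3

### The criterion

We compute a second variation, as is customary for Caffarelli–Kohn–Nirenberg inequalities (compare [FS]). Normalise $\int_{S^{N-1}}Y^2w\,d\xi=1$. Since $n\ge1$, we have $\int_{S^{N-1}}Yw\,d\xi=0$.

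Because $x\cdot\nabla_kY=(n+\lambda)Y$ and $\Delta_kY=0$, integration by parts gives
$$\int|\nabla_kY|^2e^{-r^2/2}\,d\mu=(n+\lambda)\int Y^2e^{-r^2/2}\,d\mu.$$
In polar coordinates this reads
$$\int_{S^{N-1}}|\nabla_kY|^2w\,d\xi=(n+\lambda)(2n+D-2).$$

Take $u=1+\varepsilon r^{-n}Y$ in (5). On the sphere,
$$\nabla_ku-au\xi=-a\xi+\varepsilon V,\qquad V=\nabla_kY-(n+a)Y\xi.$$
The radial component of $V$ is $(\lambda-a)Y$. Its tangential component has squared $L^2$ norm $(n+\lambda)(n+D-2-\lambda)$. The terms of first order in $\varepsilon$ integrate to zero, so
$$\int_{S^{N-1}}\big(|\nabla_ku-au\xi|^p-a^p|u|^p\big)w\,d\xi=\frac p2a^{p-2}\varepsilon^2\widetilde Q+O(\varepsilon^3),$$
where
$$\widetilde Q=(p-1)\lambda(\lambda-2a)+(n+\lambda)(n+D-2-\lambda)=Q.$$
Thus $Q<0$ implies $H_p<a$.

### Parts (a) and (b)

The polynomial $Y=\prod\langle\alpha,x\rangle$ satisfies $\Delta_kY=0$, because there is no nonzero anti-invariant polynomial of lower degree. It has $n=|R_+|$ and $\lambda=2\gamma$. For $p<2$,
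$$Q=-\frac{4(2-p)}{p'}\gamma^2+O(\gamma)\qquad(\gamma\to\infty).$$
When $N=1$, we have $\Lambda=2\gamma=D-1$, and $Q<0$ is equivalent to $(2-p)D>p$. This is the condition in (b).

Next take $Y=\langle e,x\rangle$, where $e$ is an eigenvector of $\sum k_\alpha\,\alpha\otimes\alpha$ with eigenvalue $\Lambda$. Then
$$Q=D-1+(p-2)\Lambda(\Lambda+2-D/p).\tag{15}$$
In the isotropic case $D=N(1+\Lambda)$, so the coefficient of $\Lambda^2$ is $(p-2)(1-N/p)$. This is negative for $2<p<N$, which completes (a).

For a concrete example, take $G=S_7$ acting on $\mathbb R^7$, with $k=1$ and $p=3$. Then $D=49$, $\Lambda=7$ and $Q=-10/3$.

### Part (c)

Let $p>2$ and $q=p/2$. Take $R=\{\pm\sqrt2e_1\}\subset\mathbb R^N$ with multiplicity $k$, so that $\Lambda=2k$. We keep $p$ and $k$ fixed and let $N\to\infty$.

For a bounded Lipschitz function $\varphi\ge0$ on $\mathbb R$, write $\check\varphi(s)=\varphi(-s)$ and $T\varphi=\varphi'+k(\varphi-\check\varphi)/s$. Take $u=\varphi(s)$ with $s=\sqrt N\xi_1$. On the sphere,
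$$|\nabla_ku-au\xi|^2=\big(a\varphi-k(\varphi-\check\varphi)\big)^2+(N-s^2)(T\varphi)^2.$$
Under $w\,d\xi$, the variable $s$ has density proportional to $|s|^{2k}(1-s^2/N)_+^{(N-3)/2}$. Since $a/N\to1/p$, we have the bounded pointwise convergence
$$N\big(a^{-p}|\nabla_ku-au\xi|^p-\varphi^p\big)\longrightarrow p^2\varphi^{p-2}\big(q(T\varphi)^2-k\varphi(\varphi-\check\varphi)\big).$$
By (5), $H_p<a$ for all large $N$ as soon as
$$\mathcal I(\varphi):=\int_{\mathbb R}\varphi^{p-2}\big(q(T\varphi)^2-k\varphi(\varphi-\check\varphi)\big)|s|^{2k}e^{-s^2/2}\,ds<0.$$

*The value $\Lambda=6$ works for every $p>2$.* For $p\ge3$ this follows from (15) with $N$ large. For $2<p\le3$, take $k=3$ and $\varphi=\min(s_+/\varepsilon,1)$. As $\varepsilon\to0$,
$$\mathcal I(\varphi)\to k(qk-2k+1)\int_0^\infty s^{2k-2}e^{-s^2/2}\,ds<0.$$

*A multiplicity of order $1/p$ works for large $p$.* Put
$$A=\int_{-2}^2e^{s^2/2}\,ds\ge\int_{-2}^2\Big(1+\frac{s^2}2+\frac{s^4}8\Big)ds=\frac{124}{15}>e^2.$$
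As $\kappa\to\infty$,
$$A_\kappa:=\kappa\int_2^\infty(s/2)^{-2\kappa}e^{-s^2/2}\,ds\to e^{-2}.$$
Fix an absolute constant $\kappa$ with $A_\kappa>1/A$, and define
$$g(s)=\begin{cases}0,&s\le-2,\\ A^{-1}\int_{-2}^se^{t^2/2}dt,&|s|\le2,\\ (s/2)^{-\kappa},&s\ge2.\end{cases}$$
Take $k=\kappa/q$ and $\varphi=g^{1/q}$. With $m=\kappa\big(1-(\check g/g)^{1/q}\big)$, we have
$$q\,\mathcal I(\varphi)=\int_{-2}^\infty\big((g'+mg/s)^2-mg^2\big)|s|^{2k}e^{-s^2/2}\,ds.$$
For $s>2$ we have $m=\kappa$ and $g'+mg/s=0$. On $(-2,2)$, the function $mg/s$ is bounded uniformly in $q$ and tends to $0$ as $q\to\infty$. Therefore
$$q\,\mathcal I(\varphi)\to1/A-A_\kappa<0.$$
The functions $(\varphi-\varepsilon)_+$ are Lipschitz, and $\mathcal I((\varphi-\varepsilon)_+)\to\mathcal I(\varphi)$ by dominated convergence.

Hence there is an absolute $p_0$ such that, for each $p\ge p_0$, the value $\Lambda=4\kappa/p$ gives $H_p<a$ in all large dimensions. Part (c) follows with $C=\max(4\kappa,6p_0)$. ∎
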